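\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eu}{\mathbf{e}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\lla}{\Big\langle\!\!\Big\langle}
\newcommand{\rra}{\Big\rangle\!\!\Big\rangle}
\newcommand{\dbl}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Short Proofs of the Localized Standard Versus Reduced Formula and the Genus One Local Mirror Formula}
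\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of X.~Hu's two theorems on the genus one Gromov-Witten invariants of concave vector bundles. The localized standard versus reduced formula is obtained, for all trees and all primary insertions at once, from the residue theorem applied to the logarithm of a one-point function. The mirror formula for split Calabi-Yau bundles over projective spaces is obtained by summing the ordinary localization graphs with the torus weights set equal to roots of unity. That proof uses no reduced invariants, quasimaps or wall-crossing, and it derives every hypergeometric identity that it needs.
\end{abstract}

\section{Introduction}
Virtual localization expresses each Gromov-Witten invariant of a local toric Calabi-Yau manifold as a finite sum over graphs. In genus zero the mirror theorem turns these sums into hypergeometric series. In genus one, closed formulae in all dimensions were found for compact hypersurfaces by A.~Zinger, who computed the reduced invariants (\cite{Zinger1}) and compared them with the standard ones (\cite{ZingerSvR}). A.~Popa extended the computation to complete intersections (\cite{Popa}).

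X.~Hu carried this method over to the local case in \cite{Hu}. He defined reduced invariants $\langle\cdots\rangle^{0;X}$ by prescribing their localization contributions. His first main theorem is the following \emph{localized standard versus reduced formula} (LSvR), whose terms are recalled in section 3.1.

\begin{theorem}\label{LSvR}
Let $X$ be the total space of an equivariant concave vector bundle of rank $l$ over an algebraic GKM manifold $Y$ of dimension $n-1$, and put $N=n+l-1$. Let $\mu=(\mu_j)_{j\in J}$ be classes in $H^*_{\mathbb T}(Y)$. For each decorated rooted tree $\Gamma$ of degree $d\neq0$ with marked points $J$,
\begin{multline}\label{eq:LSvR}
\Cont_\Gamma\langle\mu\rangle^X_{1,J,d}=\Cont_\Gamma\langle\mu\rangle^{0;X}_{1,J,d}
+\sum_{m\geq1}\sum_{J'\subset J}\frac{(-1)^{m+|J'|}m^{|J'|}(m-1)!}{24}\\
\cdot\sum_{p=0}^{N-|J'|-2m}\Cont_\Gamma\big\langle\eta_p\,\mathbf c_{N-|J'|-2m-p}(TX);\mu\big\rangle^X_{(m,J-J',d)}.
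\end{multline}
\end{theorem}

The graphs with a loop contribute equally to the standard and the reduced invariants by definition. So summing (\ref{eq:LSvR}) over $\Gamma$ gives the same identity for the invariants themselves.

The second main theorem concerns the genus one invariants $N^X_{1,d}$ of
\begin{equation}\label{X}
X=\mathrm{Tot}\Big(\bigoplus_{k=1}^l\mathcal O(-a_k)\rightarrow\mathbb P^{n-1}\Big),\qquad a_k>0,\quad\sum_{k=1}^la_k=n\geq2 .
\end{equation}
Define series $I_{p,j}(t)$ for $j\geq p\geq0$ by
\[
\sum_{j\geq0}I_{0,j}w^j=R(w,t)=e^{wt}\sum_{d\geq0}e^{dt}\frac{\prod_{k=1}^l\prod_{s=0}^{a_kd-1}(-a_kw-s)}{\prod_{s=1}^d(w+s)^n},
\qquad I_{p+1,j}=\frac d{dt}\Big(\frac{I_{p,j}}{I_{p,p}}\Big),
\]
and put
\[
I_p=I_{p,p},\quad T=I_{0,1},\quad A=\prod_{k=1}^l(-a_k)^{a_k},\quad\sigma=\sum_{k=1}^l\frac1{a_k},\quad\kappa=\frac n{48}(n-1-2\sigma).
\]

\begin{theorem}\label{mirror}
For $X$ of the form (\ref{X}),
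\begin{multline}\label{eq:mirror}
\sum_{d\geq1}e^{dT}N^X_{1,d}=\kappa\,(T-t)\\
-\begin{cases}
\frac{n+l}{48}\log(1-Ae^t)+\sum_{p=l}^{(n+l-2)/2}\frac{(n+l-2p)^2}8\log I_p,&n+l\text{ even};\\[4pt]
\frac{n+l-3}{48}\log(1-Ae^t)+\sum_{p=l}^{(n+l-3)/2}\frac{(n+l-2p)^2-1}8\log I_p,&n+l\text{ odd}.
\end{cases}
\end{multline}
\end{theorem}

This formula was predicted for $K_{\mathbb P^2}$ in \cite{KZ}, for $K_{\mathbb P^3}$ in \cite{KP}, and in general in \cite{HuConj}. We know two earlier proofs.
\begin{enumerate}
\item The proof in \cite{Hu} establishes two versions of the LSvR, computes the difference between the standard and the reduced invariants, and sums four types of graphs for the reduced invariants.
\item H.~Lho and J.~Oh (\cite{LO}), following B.~Kim and Lho (\cite{KL}), compute the genus one quasimap invariants using infinitesimally weighted markings, and then apply the wall-crossing theorem of \cite{CK}. Their result also covers bundles over complete intersections, which we do not treat.
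\end{enumerate}
Both proofs take the value of the loop contribution from the calculation in \cite{Popa}, which builds on the hypergeometric identities of D.~Zagier and Zinger (\cite{ZZ}).

We sum the graphs of $\Mbar_{1,0}(\mathbb P^{n-1},d)$ directly. The $n$-th roots of unity can be substituted for the torus weights in each graph separately. The loops then form a power series in a single variable $e^U$, and its $U$-derivative is half the sum of $n$ Taylor coefficients $r_0,\dots,r_{n-1}$ of genus zero functions. The quantum differential equation gives the differences $r_{p+1}-r_p$, and one coefficient of the Picard-Fuchs operator gives $r_0$. The inputs are virtual localization, elementary facts about $\Mbar_{0,r}$ and $\Mbar_{1,r}$, and three standard genus zero results stated in section 4.1. Theorem \ref{LSvR} is not used.

Several ideas below come from earlier work. The summation over trees and loops is A.~Givental's: formulae (\ref{trees}) and (\ref{loops}) are a special case of his genus one formula in \cite{Givental}, and we include a proof. His formula was applied to $\mathcal O(-1)^{\oplus n}$ in \cite{ILLW}. Lemma \ref{vertex} is a form of the classical formulae of \cite{DW}. The roots of unity and the recursion (\ref{chain}) are used in \cite{KL} and \cite{LO}. The identities of section 4.3 are known, in a different normalization, from \cite{ZZ} and \cite{Popa}. Reading a reduced contribution as a residue goes back to \cite{Zinger1}, and \cite{Hu} also compares it with the correction terms by the residue theorem. Our simplification of that argument is to recognize the residue at the origin as a coefficient of a logarithm. This removes the induction on symmetric polynomials and the division into cases.

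Section 2 contains the lemma on vertex integrals that both proofs share. Theorem \ref{LSvR} is proved in section 3 and theorem \ref{mirror} in section 4. These two sections are independent of each other.

\medskip
\noindent\textbf{Notations}:
\begin{enumerate}
\item $[r]=\{1,\dots,r\}$, and $[x^k]f$ is the coefficient of $x^k$ in $f$.
\item $\lambda$ is the first Chern class of the Hodge bundle on $\Mbar_{1,r}$, and $\mathbf c_p$ is the $p$-th equivariant Chern class.
\item $q=e^t$, $Q=e^T$ and $D=d/dt$. Note that $Q=q+O(q^2)$.
\item For a power series whose coefficients are rational functions of $z$, residues and expansions in $z$ are taken coefficient by coefficient.
\end{enumerate}

\section{Localization contributions and vertex integrals}
\subsection{Decorated graphs}
An algebraic GKM manifold $Y$ is a smooth projective variety with an action of a torus $\mathbb T$ that has finitely many fixed points $P_i$ and finitely many invariant lines. The tangent weights $\alpha_{i,j}$ at $P_i$ are pairwise linearly independent. Let $E$ be an equivariant concave bundle on $Y$ with weights $\varepsilon_{i,k}$ at $P_i$. The invariants of $X=\mathrm{Tot}(E)$ in nonzero degree are integrals against $\eu(R^1\pi_*f^*E)\cap[\Mbar_{g,J}(Y,d)]^{\mathrm{vir}}$. Put
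\[
\eu_i(z)=\prod_j(z+\alpha_{i,j})\prod_k(z+\varepsilon_{i,k})=\sum_{p=0}^N\mathbf c_{N-p}(TX)|_{P_i}\,z^p,\qquad\eu_i=\eu_i(0).
\]

By \cite{GP}, an invariant of genus at most one is a sum over connected decorated graphs $\Gamma$. A vertex carries a fixed point, a genus and some marked points. An edge carries an invariant line and a degree $d\geq1$, and its \emph{weight} at an end over $P_i$ is $\alpha_{i,j}/d$. The contribution of $\Gamma$ is $1/|\Aut(\Gamma)|$ times a product of edge factors and vertex factors. An edge factor depends only on the line and the degree. A vertex of genus $g$ over $P_i$, with edges of weights $\omega_1,\dots,\omega_r$ and marked points $J_0$, has the factor
\begin{equation}\label{vertexfactor}
\eu_i^{\,r-1}\prod_{j\in J_0}\mu_j|_{P_i}\int_{\Mbar_{g,r+|J_0|}}\frac{\eu_i(-\lambda)^g}{\prod_{s=1}^r(\omega_s-\psi_s)}.
\end{equation}
A descendant insertion $\mu_j/(z-\psi)$ adds a factor $1/(z-\psi_j)$ to the integrand. In genus zero,
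\begin{equation}\label{M0}
\int_{\Mbar_{0,r+k}}\frac1{\prod_{s=1}^r(\omega_s-\psi_s)}=\frac1{\omega_1\cdots\omega_r}\Big(\sum_{s=1}^r\frac1{\omega_s}\Big)^{r+k-3},
\end{equation}
and for $r+k\leq2$ this is the definition of the left side. A graph of genus one is either a \emph{rooted tree}, whose root is its only vertex of genus one, or a \emph{one-loop graph}, all of whose vertices have genus zero.

\subsection{Summing over the edges at a vertex}
Take finitely many nonzero weights $\omega_s$, not necessarily distinct, and formal variables $x_s$. For an expression $\Theta$ in $\lambda,\psi_1,\dots,\psi_k$ put
\[
\dbl{\Theta}_{g,k}=\sum_{r\geq0,\ k+r\geq1}\frac1{r!}\int_{\Mbar_{g,k+r}}\Theta\cdot\tau(\psi_{k+1})\cdots\tau(\psi_{k+r}),\qquad\tau(\psi)=\sum_s\frac{x_s}{\omega_s-\psi}.
\]
Let $f(v)=\sum_s(x_s/\omega_s)e^{v/\omega_s}$. Let $u$ be the unique power series in the $x_s$ without constant term such that $u=f(u)$.

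\begin{lemma}\label{vertex}
We have
\begin{gather}
\lla\frac1{(z_1-\psi_1)(z_2-\psi_2)}\rra_{0,2}=\frac{e^{u/z_1+u/z_2}}{z_1+z_2},\label{two}\\
\cZ(z):=\frac1z\lla\frac1{z-\psi_1}\rra_{0,1}=e^{u/z}\Big(1-\sum_s\frac{x_se^{u/\omega_s}}{\omega_s(z+\omega_s)}\Big),\label{one}
\end{gather}
and, for every polynomial $P$,
\begin{equation}\label{elliptic}
\dbl{P(-\lambda)}_{1,0}=-\frac1{24}\Res_{z=0}\Big\{P(z)\log\cZ(z)\frac{dz}z\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
The Lagrange formula $\varphi(u)=\varphi(0)+\sum_{r\geq1}\frac1{r!}(\varphi'f^r)^{(r-1)}(0)$, with $\varphi(v)=e^{yv}$, reads
\begin{equation}\label{Lagrange}
\frac{e^{yu}-1}y=\sum_{r\geq1}\frac1{r!}\sum_{s_1,\dots,s_r}\frac{x_{s_1}\cdots x_{s_r}}{\omega_{s_1}\cdots\omega_{s_r}}\Big(y+\frac1{\omega_{s_1}}+\dots+\frac1{\omega_{s_r}}\Big)^{r-1}.
\end{equation}
By (\ref{M0}), the case $y=1/z_1+1/z_2$ is (\ref{two}).

Both sides of (\ref{one}) equal $1$ when all $x_s$ vanish. By (\ref{two}),
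\[
\frac{\partial\cZ}{\partial x_s}=\frac{e^{u/z+u/\omega_s}}{z(z+\omega_s)}=e^{u/z+u/\omega_s}\Big(\frac1{z\omega_s}-\frac1{\omega_s(z+\omega_s)}\Big).
\]
The right side of (\ref{one}) has the same derivative. Indeed its partial derivative in $u$ is $e^{u/z}(1-f'(u))/z$, and $(1-f'(u))\,\partial u/\partial x_s=e^{u/\omega_s}/\omega_s$. This proves (\ref{one}), and hence
\begin{equation}\label{logZ}
\log\cZ(z)=\frac uz+\log(1-f'(u))+O(z).
\end{equation}

Since $\lambda^2=0$, it remains to show that $\dbl{\lambda}_{1,0}=u/24$ and $\dbl{1}_{1,0}=-\frac1{24}\log(1-f'(u))$. The class $24\lambda$ is the push-forward of $1$ under the gluing map $\Mbar_{0,r+2}\rightarrow\Mbar_{1,r}$. So the first equality is (\ref{Lagrange}) at $y=0$.

For the second, regard $G=\dbl{1}_{1,0}$ as a series in the coefficients $t_k=f^{(k)}(0)$ of $\tau(\psi)=\sum_kt_k\psi^k$. The string equation $\partial G/\partial t_0=\sum_kt_{k+1}\partial G/\partial t_k$ says that $G$ is constant along the curve $t_k(v)=f^{(k)}(v)-\delta_{k0}v$. At $v=u$ we have $t_0=0$ and $t_1=f'(u)$. As $\dim\Mbar_{1,r}=r$, only the integrals $\int_{\Mbar_{1,r}}\psi_1\cdots\psi_r$ contribute there. They equal $(r-1)!/24$ by the dilaton equation, so $G=\sum_{r\geq1}f'(u)^r/(24r)$.
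\end{proof}

\section{The standard versus reduced formula on a rooted tree}
\subsection{The three contributions of the root}
We recall the definitions of \cite[section 2]{Hu}. Suppose the root of $\Gamma$ lies over $P_i$, has edges of weights $\omega_1,\dots,\omega_r$, and carries the marked points $J_0\subset J$. All terms of (\ref{eq:LSvR}) share a common factor, the product of $\eu_i^{\,r-1}\prod_{j\in J_0}\mu_j|_{P_i}/|\Aut(\Gamma)|$ with the factors of the edges and of the other vertices. We omit it throughout this section.

A \emph{splitting} $(J',\pi)$ consists of a subset $J'\subset J_0$ and an unordered partition $\pi$ of $[r]\sqcup(J_0-J')$ in which every block meets $[r]$. We write $m$ for the number of blocks.\footnote{The computations in \cite[sections 3.3, 3.4]{Hu} use ordered partitions with the weight $1/m!$, which is equivalent.} For a block $B$, (\ref{M0}) gives
\begin{equation}\label{ZB}
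Z_B(z):=\int_{\Mbar_{0,B\sqcup\{0\}}}\frac1{(z-\psi_0)\prod_{s\in B\cap[r]}(\omega_s-\psi_s)}
=\frac{\big(1/z+\sum_{s\in B\cap[r]}1/\omega_s\big)^{|B|-2}}{z\prod_{s\in B\cap[r]}\omega_s}.
\end{equation}
Thus $Z_{\{s\}}(z)=1/(z+\omega_s)$, and $Z_B$ is a polynomial in $1/z$ if $|B|\geq2$.

\medskip
\emph{The standard contribution} is, by (\ref{vertexfactor}),
\begin{equation}\label{standard}
\int_{\Mbar_{1,r+|J_0|}}\frac{\eu_i(-\lambda)}{\prod_{s=1}^r(\omega_s-\psi_s)}.
\end{equation}

\emph{The correction terms} are integrals, divided by $m!$, over the space of $m$-tuples of nonconstant genus zero stable maps that agree at their $0$-th marked points. The class $\eta_p$ is the complete symmetric polynomial of degree $p$ in the $\psi$-classes at these points. The Chern class and the $\mu_j$ with $j\in J'$ are evaluated at the common image. The contribution of $\Gamma$ to $\langle\eta_p\mathbf c_{p'}(TX);\mu\rangle^X_{(m,J-J',d)}$ is zero unless $J'\subset J_0$. In that case it is the sum, over the splittings $(J',\pi)$ with $m$ blocks, of
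\begin{equation}\label{correction}
\mathbf c_{p'}(TX)|_{P_i}\cdot[x^p]\prod_{B\in\pi}x^{-1}Z_B(1/x).
\end{equation}

\emph{The reduced contribution} is a sum over the refined decorated rooted trees above $\Gamma$. Such a tree amounts to a splitting $(J',\pi)$ together with an element $\omega$ of the set $\{\omega_s:\{s\}\in\pi\}$. The points of $J'$ stay on the root. The blocks with at least two elements are the vertices in the set $\mathrm{Ver}_0$ of \cite{Hu}. The blocks $\{s\}$ with $\omega_s=\omega$ form a subset $\pi_+\subset\pi$, which is the set $\mathrm{Edg}_+$ of \cite{Hu}. This refined tree contributes
\begin{equation}\label{reduced}
\int_{\tM_{1,(m,J')}\times\mathbb P^{|\pi_+|-1}}\frac{\eu_i(h-\omega)}{\omega-h-\tilde\psi}\prod_{B\in\pi-\pi_+}Z_B(h-\omega).
\end{equation}
Here $h$ is the hyperplane class. The space $\tM_{1,(m,J')}$ is a blow-up of $\Mbar_{1,m+|J'|}$, with a divisor class $\tilde\psi$ satisfying (\cite{ZingerBlowup}, \cite{ZingerSvR})
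\begin{equation}\label{psitilde}
\int_{\tM_{1,(m,J')}}\tilde\psi^{\,m+|J'|}=\frac{m^{|J'|}(m-1)!}{24}.
\end{equation}

\subsection{Proof of theorem \ref{LSvR}}
To a splitting we attach the rational differential
\[
\Omega_{J',\pi}=\frac{(-1)^m(m-1)!}{24}\Big(-\frac mz\Big)^{|J'|}\,\eu_i(z)\prod_{B\in\pi}\frac{Z_B(z)}z\cdot\frac{dz}z .
\]
Its poles lie among $0$, $\infty$ and the points $-\omega_s$ with $\{s\}\in\pi$. We show that these three kinds of poles give the three parts of (\ref{eq:LSvR}).

At $z=-\omega$, put $z=h-\omega$. The blocks in $\pi_+$ give $\prod_{B\in\pi_+}Z_B=h^{-|\pi_+|}$, so taking the residue is the same as integrating the other factors over $\mathbb P^{|\pi_+|-1}$. Moreover, by (\ref{psitilde}),
\[
\int_{\tM_{1,(m,J')}}\frac1{-z-\tilde\psi}=-\frac{(-1)^{m+|J'|}m^{|J'|}(m-1)!}{24\,z^{m+|J'|+1}}.
\]
Hence (\ref{reduced}) equals $-\Res_{z=-\omega}\Omega_{J',\pi}$.

At $z=\infty$, put $z=1/x$. The sum of (\ref{correction}) over $p+p'=N-|J'|-2m$ is
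\[
[x^{N-|J'|-2m}]\Big(x^N\eu_i(1/x)\prod_Bx^{-1}Z_B(1/x)\Big)=-\Res_{z=\infty}\Big\{z^{-|J'|}\eu_i(z)\prod_B\frac{Z_B(z)}z\cdot\frac{dz}z\Big\}.
\]
Hence the splitting contributes $-\Res_{z=\infty}\Omega_{J',\pi}$ to the last term of (\ref{eq:LSvR}). By the residue theorem, the whole right side of (\ref{eq:LSvR}) is therefore $\Res_{z=0}\sum_{J',\pi}\Omega_{J',\pi}$.

To compute this sum, fix a partition of $[r]$ into $m$ blocks and place the marked points one at a time. Placing a point in $J'$ multiplies $\Omega$ by $-m/z$. By (\ref{ZB}), placing it in a block $B$ multiplies $\Omega$ by $1/z+\sum_{s\in B\cap[r]}1/\omega_s$. These $m+1$ multipliers add up to $\sum_{s=1}^r1/\omega_s$.

Now form $\cZ(z)$ with the weights $\omega_1,\dots,\omega_r$. For $B\subset[r]$ nonempty, the coefficient of $\prod_{s\in B}x_s$ in $\cZ$ is $Z_B/z$. Expanding the logarithm gives
\[
[x_1\cdots x_r]\log\cZ=\sum_\pi(-1)^{m-1}(m-1)!\prod_{B\in\pi}\frac{Z_B}z,
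\]
where $\pi$ runs over the partitions of $[r]$. Therefore
\[
\sum_{J',\pi}\Omega_{J',\pi}=-\frac1{24}\Big(\sum_{s=1}^r\frac1{\omega_s}\Big)^{|J_0|}[x_1\cdots x_r]\ \eu_i(z)\log\cZ(z)\frac{dz}z .
\]
By (\ref{elliptic}), the residue at $0$ is
\[
\Big(\sum_{s=1}^r\frac1{\omega_s}\Big)^{|J_0|}\int_{\Mbar_{1,r}}\frac{\eu_i(-\lambda)}{\prod_{s=1}^r(\omega_s-\psi_s)},
\]
and this equals (\ref{standard}) by the string equation.\qed

\section{The genus one invariants of $\mathrm{Tot}\big(\bigoplus_k\mathcal O(-a_k)\rightarrow\mathbb P^{n-1}\big)$}
Index the fixed points of $\mathbb P^{n-1}$ by $i\in\mathbb Z/n$. The hyperplane class $H$ restricts to $\alpha_i$ at $P_i$. We have $\alpha_{i,j}=\alpha_i-\alpha_j$, and we take $\varepsilon_{i,k}=-a_k\alpha_i$. The numbers $N^X_{1,d}$ do not depend on the weights, and we set
\[
\alpha_i=\zeta^i,\qquad\zeta=e^{2\pi\sqrt{-1}/n}.
\]
This substitution is allowed in each graph. Up to nonzero constants, the factors not involving a descendant variable that occur in the denominators are of three kinds:
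\begin{itemize}
\item the differences $\alpha_i-\alpha_j$;
\item the differences $\alpha_k-\frac{(d-s)\alpha_i+s\alpha_j}d$ with $k\neq i,j$ and $0\leq s\leq d$, from the edges;
\item the sums $\frac{\alpha_i-\alpha_j}d+\frac{\alpha_i-\alpha_k}{d'}$ with $j,k\neq i$, from the two-valent vertices.
\end{itemize}
None of them vanishes, because a point of the unit circle is not a convex combination of other points of the circle.

\subsection{Genus zero generating functions}
The Poincar\'e pairing of $X$ is $(\gamma,\gamma')=\sum_i\gamma|_{P_i}\gamma'|_{P_i}/\eu_i$. Let $\star$ be the small quantum product, and let $\phi_i$ be the class with $\phi_i|_{P_j}=\delta_{ij}$. Put
\begin{align*}
\cS_i(\gamma;z)&=\gamma|_{P_i}+\eu_i\sum_{d\geq1}Q^d\Big\langle\frac{\phi_i}{z-\psi},\gamma\Big\rangle^X_{0,2,d},\\
V_{ij}(z_1,z_2)&=\frac{\delta_{ij}}{z_1+z_2}+\eu_i\sum_{d\geq1}Q^d\Big\langle\frac{\phi_i}{z_1-\psi},\frac{\phi_j}{z_2-\psi}\Big\rangle^X_{0,2,d}.
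\end{align*}
By localization, their coefficients are rational functions of $z,z_1,z_2$. We use three genus zero results from \cite[sections 1 and 4]{Givental}. They are the quantum differential equation, the two-point form of the WDVV equation, and the mirror theorem \cite[theorem 4.2]{Givental}:
\begin{gather}
\Big(\alpha_i+zQ\frac d{dQ}\Big)\cS_i(\gamma;z)=\cS_i(H\star\gamma;z),\label{QDE}\\
(z_1+z_2)V_{ij}(z_1,z_2)=\frac1{\eu_j}\sum_p\cS_i(\gamma_p;z_1)\,\cS_j(\gamma^p;z_2),\label{WDVV}\\
e^{\alpha_iT/z}\cS_i(1;z)=e^{\alpha_it/z}\sum_{d\geq0}q^d\frac{\prod_{k=1}^l\prod_{s=0}^{a_kd-1}(-a_k\alpha_i-sz)}{\prod_{s=1}^d\prod_j(\alpha_i-\alpha_j+sz)}.\label{MT}
\end{gather}
Here $\{\gamma_p\}$ and $\{\gamma^p\}$ are dual bases. An extra weight scaling the fibres of $X$ is not needed, since $\eu_i\neq0$.

With our weights, $H^n=1$ and $\eu_i=na\,\alpha_i^{l-1}$, where $a=\prod_k(-a_k)$. So the basis dual to $\{H^p\}_{p\in\mathbb Z/n}$ is $\{aH^{l-1-p}\}$.

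The shift $i\mapsto i+1$ multiplies all weights by $\zeta$. Since $c_1(X)=0$, the series $\cS_i(H^p;z)$ is homogeneous of degree $p$ in $(\alpha,z)$ before the substitution, and $(H\star H^p)|_{P_i}$ is homogeneous of degree $p+1$. Therefore
\begin{equation}\label{symmetry}
\cS_i(H^p;z)=\alpha_i^p\,\cS_0(H^p;z/\alpha_i),\qquad H\star H^p\in(1+q\mathbb C[[q]])\,H^{p+1}.
\end{equation}

\subsection{Summing the trees and the loops}
Write $\sum_{d\geq1}Q^dN^X_{1,d}=\cT+\Lambda$, where $\cT$ is the sum over the rooted trees and $\Lambda$ is the sum over the one-loop graphs.

\begin{proposition}\label{graphs}
There are series $u,r_p\in q\mathbb C[[q]]$ and $c_p\in1+q\mathbb C[[q]]$, for $p\in\mathbb Z/n$, such that at $z=0$
\begin{equation}\label{Phi}
\Phi_p(z):=e^{-u/z}\cS_0(H^p;z)=c_p\big(1+r_pz+O(z^2)\big).
\end{equation}
Put $U=T+u$ and $\partial=d/dU=(DU)^{-1}D$. Then
\begin{gather}
c_p\,c_{l-1-p}=1,\label{unitary}\\
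\cT=-\kappa\,(U-T)-\frac n{24}\log c_0,\label{trees}\\
2\,\partial\Lambda=r_0+\dots+r_{n-1}.\label{loops}
\end{gather}
\end{proposition}
\begin{proof}
A \emph{tail} at $P_i$ is an unmarked tree of genus zero attached by a single edge to a vertex over $P_i$. Its value is $\eu_iQ^{\deg}/|\Aut|$ times the factors of its edges and vertices, where the attaching edge is included and the attaching vertex is not. For $s=(j,d)$, let $x_s$ be the total value of the tails whose attaching edge has degree $d$ and leads to $P_j$, and let $\omega_s=(\alpha_i-\alpha_j)/d$. Since $x_s=O(Q^d)$, lemma \ref{vertex} applies modulo each power of $Q$. We write $u_i$ and $\cZ_i$ for the resulting series. By (\ref{vertexfactor}), attaching tails in all possible ways to a vertex with $k$ given edges replaces its factor by $\eu_i^{\,k-1}$ times the corresponding double bracket.

\emph{Trees.} A graph for a one-point genus zero invariant is a marked vertex with tails. So the string equation gives $\cS_i(1;z)=\cZ_i(z)$. By (\ref{symmetry}) and (\ref{logZ}), setting $u=u_0$, we have
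\[
u_i=\alpha_iu,\qquad\log\cZ_i(z)=\frac{\alpha_iu}z+\log c_0+O(z),
\]
where $c_0=\Phi_0(0)$. A rooted tree is a vertex of genus one with tails, so (\ref{elliptic}) gives
\[
\cT=-\frac1{24}\sum_i\Big(\log c_0+u\,\frac{\alpha_i\eu_i'(0)}{\eu_i}\Big),\qquad
\frac{\alpha_i\eu_i'(0)}{\eu_i}=\sum_{j=1}^{n-1}\frac1{1-\zeta^j}-\sigma=\frac{n-1}2-\sigma .
\]
This is (\ref{trees}).

\emph{Paths.} A graph for $V_{ij}$ consists of a path joining the two marked vertices, with tails attached. Let the path have vertices over $P_{i_0},\dots,P_{i_k}$, where $i_0=i$ and $i_k=j$, and edges of degrees $d_1,\dots,d_k$. The $s$-th edge has weight $w_s=(\alpha_{i_{s-1}}-\alpha_{i_s})/d_s$ at its start and $-w_s$ at its end. Sum over the tails at each vertex by (\ref{two}). The $s$-th edge then collects the factor
\[
Q^{d_s}\exp\Big(\frac{u_{i_{s-1}}-u_{i_s}}{w_s}\Big)=e^{d_sU}.
\]
Let $C_s\in\mathbb C$ be its edge factor multiplied by $\eu_{i_{s-1}}$. We obtain
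\begin{gather}
V_{ij}(z_1,z_2)=e^{u_i/z_1+u_j/z_2}\Big(\frac{\delta_{ij}}{z_1+z_2}+\cP_{ij}(z_1,z_2)\Big),\label{paths}\\
\cP_{ij}(z_1,z_2)=\sum_{\text{paths},\ k\geq1}\frac{\prod_{s=1}^kC_se^{d_sU}}{(z_1+w_1)(w_2-w_1)\cdots(w_k-w_{k-1})(z_2-w_k)}.\nonumber
\end{gather}
The series $\cP_{ij}$ is regular at $z_1=z_2=0$. Since $\cS_i(\phi_j;z)=\lim_{z_2\rightarrow\infty}z_2V_{ij}(z,z_2)$, formula (\ref{paths}) also shows that $e^{-u_i/z}\cS_i(\phi_j;z)$ is regular at $z=0$. This proves (\ref{Phi}).

By (\ref{symmetry}) and (\ref{paths}), the identity (\ref{WDVV}) becomes
\[
\delta_{ij}+(z_1+z_2)\cP_{ij}(z_1,z_2)=\frac1n\sum_{p\in\mathbb Z/n}\zeta^{(i-j)p}\,\Phi_p(z_1/\alpha_i)\,\Phi_{l-1-p}(z_2/\alpha_j).
\]
Setting $z_1=z_2=0$ and inverting the finite Fourier transform gives (\ref{unitary}). Setting $i=j$ and $z_2=0$, and taking the coefficient of $z_1$, then gives
\begin{equation}\label{diagonal}
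\alpha_i\cP_{ii}(0,0)=\frac1n\sum_pr_p .
\end{equation}

\emph{Loops.} A one-loop graph is a cycle with tails. A cycle with $k$ edges has $2k$ choices of a starting vertex and a direction. So the same summation over tails gives
\[
\Lambda=\sum_{\text{paths},\ k\geq2,\ i_0=i_k}\frac1{2k}\prod_{s\in\mathbb Z/k}\frac{C_se^{d_sU}}{w_{s+1}-w_s}.
\]
The operator $\partial$ multiplies each term by
\[
\sum_sd_s=\sum_s\frac{\alpha_{i_{s-1}}-\alpha_{i_s}}{w_s}=\sum_s\alpha_{i_s}\frac{w_{s+1}-w_s}{w_{s+1}\cdot(-w_s)}.
\]
By rotating the starting vertex, we see that the $k$ summands on the right contribute equally to $\partial\Lambda$. The summand with $s=k$ replaces $1/(w_1-w_k)$ by $\alpha_{i_0}/(w_1\cdot(-w_k))$. Hence $2\,\partial\Lambda=\sum_i\alpha_i\cP_{ii}(0,0)$, and (\ref{loops}) follows from (\ref{diagonal}).
\end{proof}

\subsection{Expansions of the hypergeometric series}
It remains to find $U$, $c_p$ and $r_p$. Put $F_p=e^{T/z}\cS_0(H^p;z)=e^{U/z}\Phi_p(z)$ and $w=1/z$. The mirror theorem (\ref{MT}) reads
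\begin{equation}\label{F0}
F_0=e^{wt}\sum_{d\geq0}q^d\frac{\prod_{k=1}^l\prod_{s=0}^{a_kd-1}(-a_kw-s)}{\prod_{s=1}^d\big((w+s)^n-w^n\big)}.
\end{equation}
Comparing consecutive terms gives the Picard-Fuchs equation
\begin{equation}\label{PF}
\cL F_0=z^{-n}F_0,\qquad\cL=D^n-Aq\prod_{k=1}^l\prod_{s=0}^{a_k-1}\Big(D+\frac s{a_k}\Big).
\end{equation}
Substitute $F_0=e^{U/z}\Phi_0$ and cancel $e^{U/z}$. The coefficient of $z^{-n}$ gives $(1-Aq)(DU)^n=1$. Since $DU=1+O(q)$, we get
\[
DU=L:=(1-Aq)^{-1/n}.
\]
We shall use the notations
\[
\theta=\partial\log L,\qquad\nu_p=p+\frac{1-l}2,\qquad M=\sum_{p=0}^{n-1}(n-1-p)\nu_p,\qquad b=\frac{n-l}2 .
\]

\begin{lemma}\label{first}
For $0\leq p\leq n-1$ we have
\begin{equation}\label{cr}
c_p=\frac{L^{\nu_p}}{I_1\cdots I_p},\qquad r_{p+1}=r_p+\partial\log c_p .
\end{equation}
Moreover $I_p=1$ for $p<l$, and
\begin{equation}\label{Iidentities}
I_l\cdots I_n=L^n,\qquad I_p=I_{n+l-p}\quad(l\leq p\leq n).
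\end{equation}
\end{lemma}
\begin{proof}
The terms of $R(w,t)$ with $d\geq1$ are divisible by $w^l$. So $R\equiv e^{wt}$ modulo $w^l$, which gives $I_p=1$ for $p<l$. For the same reason $F_0\equiv R$ modulo $w^{n+1}$. This is the case $p=0$ of
\[
F_p\equiv\sum_{j=p}^n\frac{I_{p,j}}{I_p}w^{j-p}\pmod{w^{n+1-p}}.
\]
Assume this congruence for some $p\leq n-1$, and apply $zD=w^{-1}D$ to it. By (\ref{QDE}) and (\ref{symmetry}), $zDF_p$ is $F_{p+1}$ times a series in $1+q\mathbb C[[q]]$. As $F_{p+1}=1+O(w)$, that series is $I_{p+1}$, and the congruence holds for $p+1$. Thus
\begin{equation}\label{chain}
zDF_p=I_{p+1}F_{p+1}\qquad(0\leq p\leq n-1).
\end{equation}

Now expand (\ref{chain}) at $z=0$ by means of (\ref{Phi}). The first two coefficients give $Lc_p=I_{p+1}c_{p+1}$ and $r_{p+1}=r_p+\partial\log c_p$. In particular $c_{l-1}=L^{l-1}c_0$, so (\ref{unitary}) forces $c_0=L^{(1-l)/2}$. This proves (\ref{cr}). The equality $c_n=c_0$ gives $I_l\cdots I_n=L^n$. Finally, by (\ref{unitary}),
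\[
I_p=L\,\frac{c_{p-1}}{c_p}=L\,\frac{c_{n+l-p-1}}{c_{n+l-p}}=I_{n+l-p}.\qedhere
\]
\end{proof}

\begin{lemma}\label{second}
With $\rho=\frac{b(b-1)}2+\frac{n+1}{24}$, we have
\begin{equation}\label{r0}
nr_0=(n\rho-M)\,\theta+2\kappa\Big(1-\frac1L\Big).
\end{equation}
\end{lemma}
\begin{proof}
The definition of $L$ gives $n\theta=AqL^{n-1}=L^{n-1}-L^{-1}$, and hence
\begin{equation}\label{Riccati}
(n-1)\theta^2=\partial\theta-\frac\theta L,\qquad\frac\theta L=\partial\Big(1-\frac1L\Big).
\end{equation}
The $n$ numbers $s/a_k$ in (\ref{PF}) have sum $b$, and their squares have sum $(2n-3l+\sigma)/6$. So
\[
\cL=L^{-n}D^n-n\theta L^{1-n}\big(bD^{n-1}+b_2D^{n-2}+\cdots\big),\qquad
b_2=\frac{b^2}2-\frac{2n-3l+\sigma}{12}=\rho+\frac{2\kappa}n .
\]
Here and below the dots stand for operators of lower order.

Since $D\circ L^\nu=L^{\nu+1}(\partial+\nu\theta)$ and $c_0=L^{\nu_0}$, we have $D^k\circ c_0=c_0L^k\Pi_k$, where
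\begin{align*}
\Pi_k&=(\partial+\nu_{k-1}\theta)\cdots(\partial+\nu_0\theta)\\
&=\partial^k+\sum_{p<k}\nu_p\,\theta\,\partial^{k-1}+\Big(\sum_{p<p'<k}\nu_p\nu_{p'}\,\theta^2+\sum_{p<k}(k-1-p)\nu_p\,(\partial\theta)\Big)\partial^{k-2}+\cdots.
\end{align*}
The numbers $\nu_0,\dots,\nu_{n-1}$ form an arithmetic progression with step $1$ and mean $b$. Thus
\[
\sum_{p<n}\nu_p=nb,\qquad\sum_{p<n-1}\nu_p=(n-1)\Big(b-\frac12\Big),\qquad\sum_{p<p'<n}\nu_p\nu_{p'}=n(n-1)\Big(\frac{b^2}2-\frac{n+1}{24}\Big).
\]
It follows that the terms of order $n-1$ cancel in
\[
c_0^{-1}\circ\cL\circ c_0=\Pi_n-nb\,\theta\,\Pi_{n-1}-nb_2\frac\theta L\,\Pi_{n-2}+\cdots=\partial^n+W\partial^{n-2}+\cdots,
\]
and that
\[
W=M\,\partial\theta-n(n-1)\rho\,\theta^2-nb_2\frac\theta L=(M-n\rho)\,\partial\theta-2\kappa\,\partial\Big(1-\frac1L\Big).
\]
The last step uses (\ref{Riccati}).

By (\ref{PF}), the operator $\partial^n+W\partial^{n-2}+\cdots$ multiplies $e^{U/z}(1+r_0z+O(z^2))$ by $z^{-n}$. After cancelling $e^{U/z}$, the coefficient of $z^{2-n}$ in this equation is $n\,\partial r_0+W=0$. Both sides of (\ref{r0}) therefore have the same derivative, and both vanish at $q=0$.
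\end{proof}

\subsection{Proof of theorem \ref{mirror}}
By (\ref{loops}) and lemma \ref{first},
\[
2\,\partial\Lambda=nr_0+\sum_{p=0}^{n-1}(n-1-p)\,\partial\log c_p=nr_0+M\theta-\sum_{p=l}^n\binom{n-p}2\partial\log I_p .
\]
Insert (\ref{r0}). The constant $M$ cancels, and $1-1/L=\partial(U-t)$. Integrating from $q=0$, we get
\[
2\Lambda=2\kappa\,(U-t)+n\rho\log L-\sum_{p=l}^n\binom{n-p}2\log I_p .
\]
By the symmetry in (\ref{Iidentities}), we may replace $\binom{n-p}2$ by
\[
\frac12\bigg[\binom{n-p}2+\binom{p-l}2\bigg]=\frac{b(b-1)}2+\frac{(n+l-2p)^2}8 .
\]
Since $\sum_{p=l}^n\log I_p=n\log L$, the terms with $b(b-1)$ cancel, and
\[
\Lambda=\kappa\,(U-t)+\frac{n(n+1)}{48}\log L-\frac1{16}\sum_{p=l}^n(n+l-2p)^2\log I_p .
\]
On the other hand, (\ref{trees}) and $c_0=L^{(1-l)/2}$ give
\[
\cT=-\kappa\,(U-T)+\frac{n(l-1)}{48}\log L .
\]
Adding the two formulae and using $n\log L=-\log(1-Aq)$, we arrive at
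\begin{equation}\label{final}
\sum_{d\geq1}Q^dN^X_{1,d}=\kappa\,(T-t)-\frac{n+l}{48}\log(1-Aq)-\frac1{16}\sum_{p=l}^n(n+l-2p)^2\log I_p .
\end{equation}

If $n+l$ is even, pairing $p$ with $n+l-p$ turns (\ref{final}) into (\ref{eq:mirror}). If $n+l$ is odd, first subtract $1$ from each square $(n+l-2p)^2$. This is compensated by the term $-\frac1{16}\sum_{p=l}^n\log I_p=\frac3{48}\log(1-Aq)$. The two middle terms of the sum now vanish, and the same pairing gives (\ref{eq:mirror}).\qed

\begin{remark}
For the resolved conifold we have $T=t$ and $A=1$, and (\ref{final}) gives $N_{1,d}=1/(12d)$. For $K_{\mathbb P^2}$ we have $T-t=-6q+O(q^2)$ and $I_1=I_3=1-6q+O(q^2)$, so $N_{1,1}=-\frac12-\frac94+3=\frac14$. Both agree with the known values.
\end{remark}

\end{document}
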